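\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\def\PP{{\mathbb P}}
\def\bM{\overline{M}}
\def\bH{\overline{H}}
\def\tH{\widetilde{H}}
\def\bp{\bar{p}}
\def\R{{\mathcal R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Trace Curves and Divisor Classes]
{Trace Curves and Divisor Classes on\\ Moduli Spaces of Curves of Even Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The trace curve and the reduced trace curve of a pencil of degree $k+1$ on a
curve of genus $2k$ define two correspondences between moduli spaces of
curves. We give a short proof of the formulas of van der Geer and Kouvidakis
for their action on divisor classes, correcting some boundary coefficients,
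and deduce their bound for the moving slope. The pull back is found by
counting cycles of permutations and the push forward by solving three linear
equations.
\end{abstract}
\maketitle

\section{Introduction}

A general curve of genus $g=2k$ has $N=\frac{1}{k+1}\binom{2k}{k}$ pencils of
degree $d=k+1$. The Hurwitz space $\bH$ of admissible covers of this genus and
degree, with $b=6k$ ordered branch points, therefore has a generically finite
map $p$ of degree $b!\,N$ to $\bM_g$. Any construction of a new curve from a
cover gives a correspondence between moduli spaces of curves.

In odd genus Farkas \cite{F} used the curve of minimal pencils to define a
rational map between moduli spaces and to bound the slope $\sigma(g)$ of the
moving cone. In even genus van der Geer and Kouvidakis \cite{GK} used the
{\sl trace curve} $T$ of a cover $C\to\PP^1$, the closure in $C\times C$ of
the set of pairs of distinct points in one fibre, and the {\sl reduced trace
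curve} $\hat T$ of unordered pairs. These have genera $g'=5k^2-4k+1$ and
$\hat g=(5k-2)(k-1)/2$ and give correspondences
$$
\bM_g\xleftarrow{\ p\ }\bH\xrightarrow{\ \phi\ }\bM_{g'},\qquad
\bM_g\xleftarrow{\ p\ }\bH\xrightarrow{\ \hat\phi\ }\bM_{\hat g}.
$$
The main result of \cite{GK} is the determination of $p_*\phi^*$ and
$p_*\hat\phi^*$ on divisor classes. For example, the Hodge class satisfies
$$
\frac{p_*\phi^*\lambda_{g'}}{b!\,N}
=\frac{18k^3+31k^2-69k+11}{2k-1}\,\lambda
-\frac{3k^3-5k+1}{2k-1}\,\delta_0-\cdots .
$$
That paper also obtains the bound $\sigma(g)\le 6+18/(g+2)$.

The proof in \cite{GK} takes place inside $C\times C$. It analyzes four types
of singular points on the limits of $T$, builds a smooth model by blowing up,
and computes intersection numbers from the ramification of $T\to C$. A second
calculation handles $\hat T$. For the push forward it quotes the classes of two
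Hurwitz divisors, one found by Harris \cite{H} with test curves and the other
in \cite{GK1}.

In this paper we regard $C$, $T$ and $\hat T$ as covers of the {\sl line}.
They are quotients of one Galois cover, so they extend over all of $\bH$ as
families of nodal curves, and one formula gives their Hodge classes in terms
of cycle lengths. For the push forward we observe that $x$ is a ramification
point of a minimal pencil on a general curve $C$ exactly when attaching an
elliptic tail at $x$ gives a point of the Harris--Mumford divisor in genus
$g+1$. The two Hurwitz classes then follow by linear algebra, so they need not
be quoted. The main result is Theorem~\ref{main} and the slope bound is
Theorem~\ref{slope}. Our coefficients of $\lambda$ and $\delta_0$ are those of
\cite{GK}. The coefficients of $\delta_j$ printed there for $j\ge1$ need
correction, and we prove the corrected statement; see Remark~\ref{errata}.

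We claim no novelty for the cycle length formula, Proposition~\ref{hodge}. For
$C$ itself it is due to Kokotov, Korotkin and Zograf \cite{KKZ}, with an
algebraic proof in \cite{GK2}. The comparison of tautological classes behind
it is standard for Galois covers, cf.\ \cite{BR,SZ}. The closest work to our
use of it is that of Alexeev, Donagi, Farkas, Izadi and Ortega \cite{ADFIO},
who compute Hodge classes from permutation representations of $W(E_6)$. The
class of the divisor of ramification points is also known
\cite[Theorem~4.5]{L}; we derive it by the flag curve method of Eisenbud and
Harris \cite{EH2}. Passing from such a divisor to a locus of higher
ramification is familiar for Weierstrass points, cf.\ \cite{Ga}, and the use
of the Hodge class to relate the two Hurwitz divisors comes from \cite{GK1}.

We use no result of \cite{GK}. Besides standard facts on admissible covers,
limit linear series and tautological classes, we need the class of the
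Harris--Mumford divisor and the list of boundary divisors in
Section~\ref{boundary}, which is also the starting point of \cite{GK}.

\section{The Trace Curve as a Cover of the Line}

We work over $\mathbb C$, with moduli stacks and with rational divisor
classes. We take $k\ge1$, and $k\ge2$ in statements about $\hat\phi$. Let
$\bH$ be the normalization of the stack of simply branched admissible covers
$C\to P$ of genus $g$ and degree $d$ with ordered branch points. It is
irreducible, and the pointed curve $P$ defines a map $q:\bH\to\bM_{0,b}$.

By \cite[Sections 3 and 4]{ACV} the stack $\bH$ is smooth and proper and
carries an admissible Galois cover $G\to P$ with group $S_d$ such that
$C=G/S_{d-1}$. At a general point of a boundary divisor $E$ the curve
$P=P_1\cup P_2$ has one node. Let $\sigma_E\in S_d$ be the monodromy around it
and $r_E$ the order of $\sigma_E$. For a local equation $t$ of $E$, the map
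$G\to P$ at a node has the form
$$
\{xy=t\}\longrightarrow\{uv=t^{r_E}\},\qquad u=x^{r_E},\quad v=y^{r_E}.
$$

For a transitive $S_d$-set $X$ put
$$
C_X=(G\times X)/S_d .
$$
This is a family of connected nodal curves of degree $|X|$ over $P$. Its nodes
over a general point of $E$ correspond to the cycles of $\sigma_E$ on $X$. A
cycle of length $\ell$ gives the quotient of $xy=t$ by a group of order
$r_E/\ell$, that is, a node $xy=t^{r_E/\ell}$. We call $r_E/\ell$ the
{\sl weight} of the node.

For $X=\{1,\dots,d\}$ we recover $C$. The set of ordered pairs of distinct
elements gives $T$ over the open Hurwitz space, and the set of unordered pairs
gives $\hat T$. We keep these names for the families over $\bH$. Their stable
models define $\phi$ and $\hat\phi$, which are thus morphisms on all of $\bH$.

\section{The Boundary of the Hurwitz Space}\label{boundary}

For $1\le j\le k$ and $0\le c\le j/2$ we write throughout
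$$
m=j+1-2c,\qquad a=k-j+c,\qquad h=j(g-j),
$$
and we put $\epsilon=1$ if $m$ is even and $\epsilon=0$ otherwise. Sums
without indices run over these pairs $(j,c)$. By
\cite[Propositions 3.1 and 4.1]{GK1} the boundary divisors that are not
contracted by $p$ are the components of the following reduced divisors.
\begin{enumerate}
\item[(i)] $E_0$, $E_2$ and $E_3$. The cover is connected over $P_1$, and $P_2$
carries two branch points. Their transpositions are equal, are disjoint, or
share one letter, so $\sigma_E$ is $1$, $(12)(34)$ or $(123)$ respectively.
(Thus $E_2=0$ for $k\le2$ and $E_3=0$ for $k=1$.)
\item[(ii)] $E_{j,c}$. Here $P_2$ carries $3j$ branch points, the sheets split
as $A\sqcup I\sqcup B$ with sizes $a,m,c$, and $\sigma_E$ is an $m$-cycle on
$I$. Over $P_1$ the sheets $A\cup I$ form a curve $C_1$ of genus $g-j$. Over
$P_2$ the sheets $I\cup B$ form a curve $C_2$ of genus $j$. Each remaining
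sheet is a line.
\end{enumerate}
We normalize the push forward as $\bp=p_*/(b!\,N)$, so that $\bp\,p^*$ is the
identity. The classical count of pencils on a general pointed curve gives, by
\cite[Proposition~3.3]{GK1},
\begin{equation}\label{degrees}
\bp E_0=\frac{\delta_0}{2},\quad \bp E_{j,c}=\frac{e_{j,c}}{N}\,\delta_j,\quad
e_{j,c}=\frac{m}{j+1}\binom{j+1}{c}\cdot\frac{m}{g-j+1}\binom{g-j+1}{a}.
\end{equation}

Let $\tH\subset\bH$ be the complement of all other boundary divisors. Since
$p_*$ kills those, it is defined on divisor classes of $\tH$. We write
$\lambda$ also for $p^*\lambda$, and we put $\psi=q^*(\psi_1+\dots+\psi_b)$,
where the $\psi_i$ are the cotangent classes. Recall that
$\psi_1+\dots+\psi_b$ is the sum of the boundary divisors of $\bM_{0,b}$, a
divisor with $i$ points on one side having coefficient $i(b-i)/(b-1)$. As $q$
has ramification index $r_E$ along $E$, we have on $\tH$
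\begin{equation}\label{first}
(6k-1)\,\psi=(12k-4)(E_0+2E_2+3E_3)+9\sum hm\,E_{j,c}.
\end{equation}

\section{Applying Mumford's Formula}

Let $\lambda_X$ be the Hodge class of $C_X$; it is unchanged by passing to the
stable model. For $\sigma\in S_d$ with cycles of lengths
$\ell_1,\dots,\ell_s$ on $X$ put
$$
\mu_X(\sigma)=\sum_{i=1}^s\Bigl(\ell_i-\frac1{\ell_i}\Bigr).
$$

\begin{proposition}\label{hodge}
Let $\tau$ be a transposition. With $E$ running over all boundary divisors of
$\bH$ we have
$$
12\lambda_X=\mu_X(\tau)\,\psi-\sum_E r_E\,\mu_X(\sigma_E)\,E .
$$
\end{proposition}

\begin{proof}
Mark all points of $C_X$ above the branch points; they can be ordered after a
finite \'etale base change. The dualizing sheaf of $C_X$ twisted by the marked
points is the pull back of that of $P$ twisted by the branch points. In
particular $C_X$ is a family of stable pointed curves. Mumford's formula
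\cite[Ch.~XIII, \S7]{ACG} says that
$$
12\lambda_X=\kappa_X-\psi_X+\delta_X,
$$
where $\kappa_X$ is the push forward of the square of the twisted dualizing
class, $\psi_X$ is the sum of the cotangent classes and $\delta_X$ is the
total boundary class. Put $w(\sigma)=\sum_i1/\ell_i=|X|-\mu_X(\sigma)$. Then
$$
\kappa_X=|X|\Bigl(\psi-\sum_E r_EE\Bigr),\qquad \psi_X=w(\tau)\,\psi,\qquad
\delta_X=\sum_E r_E\,w(\sigma_E)\,E .
$$
The first equality is the projection formula together with Mumford's formula
for $P$, whose Hodge class is zero. The second holds because the cotangent
line at a point of ramification index $\ell$ is an $\ell$-th root of the
cotangent line at its image. The third adds up the weights of the nodes.
\end{proof}

It remains to count cycles. On ordered pairs an $m$-cycle with $m\ge2$ has
$m-1+2(d-m)=2k+1-m$ cycles of length $m$ and otherwise only fixed points.
Exchanging the coordinates matches these cycles in pairs, except that for even
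$m$ the cycle of antipodal pairs is preserved. It becomes a cycle of length
$m/2$ on unordered pairs and contributes $(m^2-4)/2$ to $m\mu_X$. The
permutation $(12)(34)$ moves $d(d-1)-(d-4)(d-5)$ ordered pairs, which form
$4k-6$ cycles of length two. Two of these become fixed unordered pairs and the
others give $2k-4$ cycles. We obtain the following values of $\mu_X(\tau)$ and
of $r_E\,\mu_X(\sigma_E)$; the latter vanishes for $E_0$.
$$
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|ccc}
C_X&\mu_X(\tau)&E_2&E_3&E_{j,c}\\ \hline
C&\frac32&6&8&m^2-1\\
T&\frac32(2k-1)&12k-18&16(k-1)&(m^2-1)(2k+1-m)\\
\hat T&\frac32(k-1)&6k-12&8(k-1)&\frac12\bigl((m^2-1)(2k+1-m)-3\epsilon\bigr)
\end{array}
$$
The first row says that on $\tH$
\begin{equation}\label{second}
12\lambda=\tfrac32\psi-6E_2-8E_3-Q,\qquad\text{where }\ Q=\sum(m^2-1)E_{j,c}.
\end{equation}
Subtracting $2k-1$ times the first row from the second, and $k-1$ times the
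first row from the third, we find the pull backs of the Hodge classes.

\begin{theorem}\label{pullback}
On $\tH$ we have
\begin{align*}
\phi^*\lambda_{g'}&=(2k-1)\lambda+E_2+\tfrac23E_3
 +\tfrac1{12}\sum(m^2-1)(m-2)\,E_{j,c},\\
\hat\phi^*\lambda_{\hat g}&=(k-1)\lambda+\tfrac12E_2
 +\tfrac1{24}\sum\bigl((m^2-1)(m-3)+3\epsilon\bigr)E_{j,c}.
\end{align*}
\end{theorem}

If we substitute \eqref{first} in the last two rows instead, we get these
classes in the form used in \cite[Theorems 8.8 and 9.4]{GK}.

\begin{corollary}\label{expanded}
On $\tH$ we have
\begin{align*}
12\,\phi^*\lambda_{g'}&=\tfrac{2}{6k-1}(t_0E_0+t_2E_2+t_3E_3)+\sum t_{j,c}E_{j,c},\\
12\,\hat\phi^*\lambda_{\hat g}&=\tfrac{2}{6k-1}(u_0E_0+u_2E_2+u_3E_3)+\sum u_{j,c}E_{j,c},
\end{align*}
with
\begin{gather*}
t_0=18k^2-15k+3,\qquad t_2=30k-3,\qquad t_3=6k^2+11k+1,\\
u_0=9k^2-12k+3,\qquad u_2=15k,\qquad u_3=3k^2-8k+5,\\
t_{j,c}=\frac{27(2k-1)hm}{2(6k-1)}-(m^2-1)(2k+1-m),\\
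u_{j,c}=\frac{27(k-1)hm}{2(6k-1)}-\frac{(m^2-1)(2k+1-m)-3\epsilon}{2}.
\end{gather*}
\end{corollary}

\begin{example}
For $k=1$ we have $T=C$ and $m=2$, and the theorem gives
$\phi^*\lambda_{g'}=\lambda$. For $k=2$ we have $\hat T\cong C$ and $m\le3$,
and it gives $\hat\phi^*\lambda_{\hat g}=\lambda$.
\end{example}

\section{The Boundary Classes}

Let $\delta'_i$ and $\hat\delta_i$ be the boundary classes of $\bM_{g'}$ and
$\bM_{\hat g}$. Their pull backs can be read off from the dual graphs of $T$
and $\hat T$. For a pair $(j,c)$ put
$$
n=\begin{cases} j+2a(1+mc)&c\ge1,\\ j&c=0,\ j\ge2,\\ 0&c=0,\ j=1,\end{cases}
\qquad
\hat n=\begin{cases}(n+3\epsilon)/2&j\ge3,\\ 2k-2&j=2,\ c=1,\\
0&j\le2,\ c=0.\end{cases}
$$

\begin{proposition}\label{deltas}
For $k\ge3$ we have on $\tH$
\begin{align*}
\phi^*\delta'_0&=(4k-2)E_0+4E_2+2E_3+\sum n\,E_{j,c},\\
\hat\phi^*\hat\delta_0&=(2k-2)E_0+2E_2+\sum\hat n\,E_{j,c}.
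\end{align*}
For $1\le j\le k$ we have $\phi^*\delta'_j=\nu_jE_{j,0}$ and
$\hat\phi^*\hat\delta_j=\hat\nu_jE_{j,0}$, where $\nu_j=2(k-j)$ and
$\hat\nu_j=k-j$, except that $\nu_1=2k-1$ and $\hat\nu_2=k-1$. The boundary
classes of index greater than $k$ pull back to zero.
\end{proposition}

\begin{proof}
We must add the weights of the non-separating nodes, and of the nodes that cut
off a given positive genus. The components of $C_X$ over $P_i$ are the orbits
on $X$ of the monodromy group over $P_i$. Recall that a transitive group
generated by transpositions is a full symmetric group.

For $E_0,E_2,E_3$ there is thus one component over $P_1$. Over $P_2$ the group
has order $2,4,6$, and by Riemann--Hurwitz the components of $G$, hence those
of $C_X$, are rational. A free orbit gives two non-separating nodes of
weight~$1$. Every other pair is fixed by a transposition in the group, so its
orbit is a single cycle of $\sigma_E$ and gives a rational tail. The numbers
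of free orbits are $2k-1,2,1$ on ordered pairs and $k-1,1,0$ on unordered
pairs.

For $E_{j,c}$ the pairs inside $A$ or inside $B$ give rational tails, which we
discard. The pairs in $A\cup I$ give a component $T_1$ over $P_1$, and the
pairs in $I\cup B$ give a component $T_2$ over $P_2$. These meet in $m-1$
nodes of weight $1$. For $\alpha\in A$ and $\beta\in B$ the orbits
$\{\alpha\}\times(I\cup B)$ and $(A\cup I)\times\{\beta\}$ give copies
$C_2^\alpha$ of $C_2$ and $C_1^\beta$ of $C_1$, joined by nodes with the
weights shown:
$$
T_1\ \overset{1}{\text{------}}\ C_2^\alpha\ \overset{m}{\text{------}}\
C_1^\beta\ \overset{1}{\text{------}}\ T_2
\qquad(\alpha\in A,\ \beta\in B).
$$
The transposed orbits give a second copy of this configuration. In $\hat T$
there is one copy, and $\hat T_1$ meets $\hat T_2$ in $[m/2]$ nodes of total
weight $(m-1+3\epsilon)/2$.

If $c=0$, the $C_2^\alpha$ are tails of genus $j$, and the nodes between the
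two main components are non-separating unless there is only one. That happens
for $j=1$, where $T_2\cong C_2$ and $\hat T_2\cong P_2$, and on $\hat T$ for
$j=2$, where $\hat T_2\cong C_2$.

If $c\ge1$, then $a\ge c\ge 1$. Every edge lies on one of two edge-disjoint
paths between the main components, and so is non-separating, unless the curve
is $\hat T$ and $m=c=1$. The total weight is $m-1+2(a+mac+c)=n$ on $T$ and
$(n+3\epsilon)/2$ on $\hat T$. In the exceptional case $j=2$ and
$\hat T_2\cong P_2$ is a rational tail. The other $2a$ nodes are then
non-separating because $a=k-1\ge2$.
\end{proof}

\section{The Divisor of Ramification Points}

To push these formulas forward we need $\bp E_2$ and $\bp E_3$. Quoting them
from \cite{H,GK1}, as is done in \cite{GK}, would finish the proof. We derive
them instead, by adding a third relation to \eqref{first} and \eqref{second}.

Let $\pi:\bM_{g,1}\to\bM_g$ be the universal curve and $\omega$ its relative
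dualizing class. The image of the $i$-th ramification point in the stable
model of $C$ defines a map $\rho_i:\bH\to\bM_{g,1}$ with $\pi\rho_i=p$. All
the $\rho_i$ have the same image, an irreducible divisor $\R$. Put
$\Omega=\sum_{i=1}^b\rho_i^*\omega$.

\begin{lemma}
On $\tH$ we have
\begin{equation}\label{third}
\Omega=\tfrac12\psi-2E_2-2E_3 .
\end{equation}
\end{lemma}

\begin{proof}
The cotangent classes of $C$ at the ramification points add up to $\psi/2$.
Over a general point of $E_{j,c}$ none of these points lies on a contracted
component. Over $E_0$ two lie on a rational bridge, whose contraction does not
change the dualizing sheaf. Over $E_2$ and $E_3$ two lie on rational tails
attached at nodes of weight $1$. Such a tail is a $(-1)$-curve, so contracting
it lowers the cotangent class of each ramification point on it by the boundary
divisor.
\end{proof}

Let $D\subset\bM_{g+1}$ be the closure of the locus of smooth curves with a
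$g^1_d$. By Harris and Mumford \cite{HM}, see also \cite{EH2}, it is a divisor
whose class is a positive multiple of
\begin{equation}\label{HM}
(g+4)\lambda-\frac{g+2}{6}\,\delta_0-\sum_{i=1}^k i(g+1-i)\,\delta_i .
\end{equation}
Let $\xi:\bM_{g,1}\to\bM_{g+1}$ attach a fixed elliptic tail at the marked
point $x$. The new node contributes $-\omega$ to $\xi^*\delta_1$. If
$\delta_{i,x}$ denotes the boundary class with $x$ on the side of genus $i$,
then \eqref{HM} pulls back to
$$
L=(g+4)\lambda+g\,\omega-\frac{g+2}{6}\,\delta_0
-\sum_{i=1}^{g-1}(i+1)(g-i)\,\delta_{i,x}.
$$

\begin{lemma}\label{ram}
The class of $\R$ is a multiple of $L$.
\end{lemma}

\begin{proof}
Since $L\ne0$ and $\R$ is irreducible, it suffices to show that
$\xi^{-1}(D)\subset\R$. By \cite{EH1} a curve of compact type in $D$ has a
crude limit $g^1_d$. This is a $g^1_d$ on each component such that the
vanishing orders $v_0<v_1$ and $v'_0<v'_1$ on the two branches of each node
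satisfy $v_0+v'_1\ge d$ and $v_1+v'_0\ge d$. An elliptic curve has no pencil
of degree one, so on an elliptic tail $v'_0\le d-2$. Hence $v_1\ge2$: the
pencil on the adjacent component is ramified at the node.

It follows that a {\sl flag curve}, a tree of $s$ rational curves with $g+1$
smooth elliptic tails, is not in $D$. Indeed, the pencils on the rational
curves have total ramification $s(2d-2)$, and each of the $s-1$ nodes between
them takes up at least $2d-2$. This leaves at most $2d-2=g$ for the $g+1$
tails. Now vary one tail in a pencil of plane cubics. On this family
$\lambda,\delta_0,\delta_1$ have degrees $1,12,-1$ and the other $\delta_i$
have degree $0$, so \eqref{HM} has degree $0$. The family is not contained in
$D$, hence is disjoint from it. So a flag curve with one tail made nodal is
not in $D$ either. Every boundary divisor of $\bM_{g,1}$ contains a point that
$\xi$ maps to a curve of one of these two kinds. Thus $\xi^{-1}(D)$ is a
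divisor without boundary components.

Let $(C,x)$ be a general point of a component of $\xi^{-1}(D)$. Then $C$ is
smooth and has a $g^1_d$ ramified at $x$. Here $C$ depends on at least $3g-4$
parameters, while covers of $\PP^1$ of degree less than $d$ depend on at most
$2g+2(d-1)-5=3g-5$. So the pencil has no base points. It defines a cover of
degree $d$, which is a limit of simple covers, and $x$ is a limit of their
ramification points. Hence $(C,x)\in\R$.
\end{proof}

We shall use the following abbreviation for classes on $\bM_g$:
$$
[x,\,y,\,z]=\frac1{2k-1}\Bigl(x\,\lambda-y\,\delta_0
-z\sum_{j=1}^kj(g-j)\,\delta_j\Bigr).
$$

\begin{corollary}\label{Omega}
We have $\bp\,\Omega=[\,12k^2+54k-12,\ 2k^2+4k-1,\ 6k+3\,]$.
\end{corollary}

\begin{proof}
The cycle $\sum_i\rho_{i*}[\bH]/(b!\,N)$ is a multiple of $\R$ of degree
$b=3g$ on the fibres of $\pi$, while $L$ has degree $g(2g-2)$. By
Lemma~\ref{ram} and the projection formula,
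$\bp\,\Omega=\frac{3}{2g-2}\,\pi_*(\omega\cdot L)$. Now
$\pi_*(\omega^2)=12\lambda-\sum_{j=0}^k\delta_j$, and $\omega$ has degree
$2i-1$ on the genus $i$ side of a separating node. So in
$\pi_*(\omega\cdot L)$ the coefficient of $\lambda$ is $(2g-2)(g+4)+12g$, that
of $-\delta_0$ is $(g-1)(g+2)/3+g$, and that of $-\delta_j$ is
$$
g+(2j-1)(j+1)(g-j)+(2g-2j-1)(g-j+1)j=2(g+1)\,j(g-j).
$$
Put $g=2k$.
\end{proof}

\section{The Action of the Correspondences}

For a function $f$ of $(j,c)$ we put
$$
\langle f\rangle=\frac1N\sum e_{j,c}\,f(j,c)\,\delta_j .
$$
By \eqref{degrees} this is the image under $\bp$ of $\sum f(j,c)E_{j,c}$.

\begin{lemma}\label{moment}
For each $j$ we have $\sum_ce_{j,c}=N$ and
$\sum_c(m^2-1)e_{j,c}=3Nh/(g-1)$. In particular $\bp\,Q=[0,0,-3]$.
\end{lemma}

\begin{proof}
Let $V$ be the standard representation of $\mathrm{SL}_2$. The two factors of
$e_{j,c}$ in \eqref{degrees} are the multiplicities of the $m$-dimensional
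irreducible representation in $V^{\otimes j}$ and in $V^{\otimes(g-j)}$.
Normalize the Casimir operator to act on that representation by $m^2-1$, and
let it act on the first $j$ factors of $V^{\otimes g}$. On the $N$-dimensional
space of invariants it has the eigenvalue $m^2-1$ with multiplicity $e_{j,c}$.
Being quadratic, it equals $3j$ plus one term for each pair among the $j$
factors, and all such terms are conjugate under $S_g$. Its trace on the
invariants is therefore $3jN+\binom j2s$ with $s$ independent of $j$. The
trace vanishes for $j=g$, so $s=-6N/(g-1)$.
\end{proof}

\begin{proposition}\label{push}
We have
\begin{align*}
\bp E_3&=\tfrac32\,[\,12k^2+46k-8,\ 2k^2+4k-1,\ 6k+4\,],\\
\bp\,\psi&=(12k-4)\,[\,3k(2k+5),\ k(k+1),\ 3(k+1)\,]+9\langle hm\rangle,\\
\bp E_2&=[\,3(k-2)(k+3)(6k-1),\ (k-2)(3k^2+4k-1),\ \tfrac32(6k^2-4k-7)\,]\\
&\qquad+\tfrac94\langle hm\rangle .
\end{align*}
\end{proposition}

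\begin{proof}
The linear equations \eqref{first}, \eqref{second} and \eqref{third} for
$E_3$, $\psi$ and $E_2$ have the solution
\begin{align*}
2E_3&=3\Omega-12\lambda-Q,\\
\psi&=(6k-2)(\Omega-12\lambda+2E_0-Q)+9\sum hm\,E_{j,c},\\
4E_2&=\psi-2\Omega-4E_3 .
\end{align*}
Apply $\bp$, using \eqref{degrees}, Corollary~\ref{Omega} and
Lemma~\ref{moment}.
\end{proof}

The first and third formulas are the classes found in \cite{H} and
\cite[Theorem~1.1]{GK1}. Inserting them in Theorem~\ref{pullback} and
Proposition~\ref{deltas} gives the main result. It determines $p_*\phi^*$ and
$p_*\hat\phi^*$ completely, since the Hodge class and the boundary classes
generate the divisor class groups.

\begin{theorem}\label{main}
With $\bp=p_*/((6k)!\,N)$, the Hodge classes have the images
\begin{align*}
\bp\,\phi^*\lambda_{g'}
&=[\,18k^3+31k^2-69k+11,\ 3k^3-5k+1,\ 9k^2-\tfrac{13}2\,]\\
&\qquad+\tfrac1{12}\bigl\langle 27hm+(m^2-1)(m-2)\bigr\rangle,\\
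\bp\,\hat\phi^*\lambda_{\hat g}
&=\tfrac12[\,18k^3+19k^2-117k+20,\ (k-2)(3k^2+4k-1),\ \tfrac32(6k^2-4k-7)\,]\\
&\qquad+\tfrac1{24}\bigl\langle 27hm+(m^2-1)(m-3)+3\epsilon\bigr\rangle .
\end{align*}
For $k\ge3$ the boundary classes have the images
\begin{align*}
\bp\,\phi^*\delta'_0
&=[\,6(6k-1)(2k^2+3k-8),\ 2(6k^3-3k^2-10k+2),\ 6(k-1)(6k+5)\,]\\
&\qquad+\langle 9hm+n\rangle,\\
\bp\,\hat\phi^*\hat\delta_0
&=[\,6(6k-1)(k+3)(k-2),\ 6k^3-6k^2-15k+3,\ 3(6k^2-4k-7)\,]\\
&\qquad+\langle \tfrac92hm+\hat n\rangle,
\end{align*}
and
$$
\bp\,\phi^*\delta'_j=\frac{\nu_j\,e_{j,0}}{N}\,\delta_j,\qquad
\bp\,\hat\phi^*\hat\delta_j=\frac{\hat\nu_j\,e_{j,0}}{N}\,\delta_j
\qquad(1\le j\le k),
$$
while those of index greater than $k$ map to zero.
\end{theorem}

\begin{example}
For $k=1$ the first formula gives $-9\lambda+\delta_0+2\delta_1$, which equals
$\lambda$ on $\bM_2$. For arbitrary $k$ it has degree $2k-1$ on a family in
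which an elliptic tail moves in a pencil of plane cubics. This agrees with the
fact that $T$ contains $2k-1$ copies of the tail.
\end{example}

\begin{remark}\label{errata}
The coefficients of $E_0,E_2,E_3$ in Corollary~\ref{expanded} and
Proposition~\ref{deltas}, and those of $\lambda,\delta_0$ in
Theorem~\ref{main}, are the ones printed in \cite{GK}. The others differ for
the following reason. Over $E_{j,c}$ the nodes of $T$ have total weight
$$
m(a+c)(a+c-1)+2(a+c)+m-1 .
$$
The value $d_{j,c}$ in \cite[Proposition~8.1]{GK} is smaller by
$m\binom a2+m\binom c2+2(m-1)ac$. It omits a factor $2$ that appears in its
proof. It also gives weight $1$ to the nodes indexed by $A\times B$ and
$B\times A$, although these are found to have the form $xy=t^m$ in
\cite[Section~5]{GK}. The second slip recurs in Lemma~9.2 and
Propositions~10.1 and~10.2 there. The coefficients of $\delta_j$ for $j\ge1$
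in \cite[Section~11]{GK} inherit these errors and contain some further
misprints, such as the sign of the sum over $c$ in Theorem~11.1.
\end{remark}

\section{The Moving Slope}

A divisor class is {\sl moving} if its stable base locus has codimension at
least two. The moving slope $\sigma(g)$ is the infimum of $x/\min_j y_j$ over
the moving classes $x\lambda-\sum_{j=0}^k y_j\delta_j$ with $x,y_j>0$. The
middle formula of Proposition~\ref{push} gives the bound of
\cite[Theorem~13.1]{GK}. We follow the argument given there, with $\psi$ in
place of the class $\kappa$, and supply the estimate for the higher boundary
coefficients.

\begin{theorem}\label{slope}
For even $g$ we have $\sigma(g)\le 6+18/(g+2)$.
\end{theorem}

\begin{proof}
Since $\bH$ is irreducible and $p$ is generically finite, the fibres of $p$
are finite outside a subset of $\bM_g$ of codimension at least two. Each
$\psi_i$ is base point free on $\bM_{0,b}$ by \cite{Ka}. So if $p^{-1}(z)$ is
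finite, some member $Z$ of $|\psi_1+\dots+\psi_b|$ avoids $q(p^{-1}(z))$, and
then $p_*q^*Z$ avoids $z$. Hence $\bp\,\psi$ is moving.

Write $\bp\,\psi=x\lambda-\sum_{j=0}^ky_j\delta_j$ and
$\theta=(12k-4)/(2k-1)>6$. By Proposition~\ref{push} we have
$x=3\theta k(2k+5)$ and $y_0=\theta k(k+1)$. For $j\ge1$ the relations
$m\le k+1$, $\sum_ce_{j,c}=N$ and $h\ge k$ give
$$
y_j\ge(3\theta-9)\,h\,(k+1)>\theta k(k+1)=y_0 .
$$
The slope of $\bp\,\psi$ is therefore $3(2k+5)/(k+1)=6+18/(g+2)$.
\end{proof}

\end{document}
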